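\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\fhi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
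\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Global regularity for a thermodynamically consistent model for two-phase
fluids in two space dimensions: Fourier's law and data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the non-isothermal Navier--Stokes--Cahn--Hilliard system of Eleuteri,
Rocca and Schimperna on the two-dimensional torus. Global well-posedness was
known for the heat conductivity $1+\vt^q$ with $q\ge2$. We prove it for every
$q\ge0$, so that Fourier's law is included, and for a larger class of data.
At positive times our bounds depend on the initial datum only through its
energy norm. As a consequence, every datum of finite energy generates a
solution which conserves energy and is regular for $t>0$, and a global attractor
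exists with no restriction on momentum or entropy.
\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{align}
 &\dive\vu=0,\label{incom}\\
 &\vu_t+\vu\cdot\nabla\vu+\nabla p=\Delta\vu-\dive(\nabla\fhi\otimes\nabla\fhi),\label{ns}\\
 &\fhi_t+\vu\cdot\nabla\fhi=\Delta\mu,\label{CH1}\\
 &\mu=-\Delta\fhi+F'(\fhi)-\vt,\label{CH2}\\
 &\vt_t+\vu\cdot\nabla\vt+\vt(\fhi_t+\vu\cdot\nabla\fhi)-\dive(\kappa(\vt)\nabla\vt)
   =|\nabla\vu|^2+|\nabla\mu|^2\label{calore}
\end{align}
on the flat torus $\Omega=\RR^2/\mathbb Z^2$. It describes a mixture of two
incompressible heat-conducting fluids with velocity $\vu$, pressure $p$, order
parameter $\fhi$, chemical potential $\mu$ and absolute temperature $\vt$. The
potential $F$ may be non-convex, and $\kappa$ is the heat conductivity. All the
energy dissipated by viscosity and by mass diffusion reappears as heat on the
right-hand side of \eqref{calore}. The total energy is therefore conserved, and
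its balance gives no direct control of the dissipation.

Eleuteri, Rocca and Schimperna derived the model in \cite{ERS}, where they
constructed weak solutions in three dimensions. In \cite{ERS2} they obtained
strong solutions on the two-dimensional torus, for $\kappa(\vt)=1+\vt^q$ with
$q\ge2$ and data $(\vu_0,\fhi_0,\vt_0)\in H^1\times H^3\times H^1$ with $\vt_0$
bounded away from zero. The work closest to ours is that of Eleuteri, Gatti and
Schimperna \cite{EGS}. For the same conductivities they proved existence and
uniqueness when
\begin{equation}\label{EGSdata}
 \vu_0\in H^{1+r},\quad \fhi_0\in H^3,\quad \vt_0,\ \vt_0^{q+1}\in H^1,\quad
 \vt_0>0,\quad 1/\vt_0\in L^1,\qquad 0<r\le1/2.
\end{equation}
They also constructed a global attractor for solutions with zero momentum and a
prescribed lower bound on the entropy. The model without fluid motion is studied
in \cite{IZ}.

Less is known for slowly growing conductivities. Lasarzik \cite{La} constructed
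measure-valued and dissipative solutions in bounded domains, also for constant
$\kappa$, and proved weak--strong uniqueness. For related systems without fluid
motion and with Fourier's law, Giga, Giga, Kajiwara and Tsuda \cite{GGKT} proved
local solvability when the conductivity is large in terms of the data. To our
knowledge, global regularity of \eqref{incom}--\eqref{calore} for large data has
not been established for any $q<2$.

We improve on \cite{EGS} in three respects.
\begin{itemize}
\item Global well-posedness holds for \emph{every} $q\ge0$, and in particular
 for constant $\kappa$. The phase space contains all data in
 $H^1\times H^3\times H^1$ with $\vt_0\ge0$. In particular, the strong solutions
 of \cite{ERS2} are unique.
\item Every datum of \emph{finite energy} generates a solution which is
 continuous in the energy space and regular for $t>0$, with bounds that depend
 only on the energy norm.
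\item The global attractor exists for any momentum and without an entropy
 constraint. It attracts all finite-energy solutions with the given invariants
 uniformly.
\end{itemize}
We do not prove uniqueness for data which have finite energy and nothing more:
two such solutions could still separate at $t=0$.

Section~\ref{sec:motiv} lists the assumptions and explains the method, and
Section~\ref{sec:main} states the results. The a priori estimates, which are the
core of the paper, are proved in Section~\ref{sec:apriori}. Existence and
uniqueness follow in Sections~\ref{sec:exist} and~\ref{sec:uniq}.
Section~\ref{sec:long} deals with finite-energy data and with the attractor.

\section{Assumptions and motivation}\label{sec:motiv}

All function spaces are periodic. We write $H=L^2(\Omega)$ and $V=H^1(\Omega)$,
also for vector fields. The norm of $H$ is $\|\cdot\|$, that of $L^p(\Omega)$ is
$\|\cdot\|_p$, and $g_\Omega$ is the mean of $g$. For $k=2,4$, the space
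$W^{k,1}_p$ consists of the functions with one time derivative and $k$ space
derivatives in $L^p$. The letter $Q$ stands for a function which is
nondecreasing in each argument and may change from line to line.

We often use the inequalities of Ladyzhenskaya and Agmon,
\begin{equation}\label{LA}
 \|g\|_4^2\le c\|g\|\,\|g\|_V,\qquad \|g\|_\infty^2\le c\|g\|\,\|g\|_{H^2}.
\end{equation}
On a square $\omega$ of side $r$, the Gagliardo--Nirenberg \cite{Ni} and
Trudinger \cite{Tr} inequalities give
\begin{align}
 \int_\omega|g|^b&\le c\Big(\int_\omega|g|^a\Big)
  \big(\|\nabla g\|_{L^2(\omega)}+r^{-2/a}\|g\|_{L^a(\omega)}\big)^{b-a},
  \qquad 0<a<b<\infty,\label{GN}\\
 \|g\|_{L^2(\omega)}&\le c\|g\|_{L^1(\omega)}^{2/3}\|\nabla^2g\|_{L^2(\omega)}^{1/3}
  +cr^{-1}\|g\|_{L^1(\omega)},\label{GN2}\\
 r^{-2}\int_\omega e^{4|g|}&\le
  Q\big(\|\nabla g\|_{L^2(\omega)}+r^{-1}\|g\|_{L^2(\omega)}\big).\label{MT}
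\end{align}
The case $a<1$ of \eqref{GN} follows from the case $a=1$ by H\"older's
inequality. For $0<s\le1$ the heat semigroup satisfies
\begin{equation}\label{heat}
 \|\nabla^je^{s\Delta}g\|\le c_js^{-j/2}\min\{\|g\|,s^{-1/2}\|g\|_1\},\qquad
 \|g-e^{s\Delta}g\|\le cs^{1/2}\|\nabla g\|.
\end{equation}
We also need a variant of a logarithmic inequality from \cite{ERS2}. With
$\Psi(r):=r^2\log(e+r)$,
\begin{equation}\label{loginq}
 \big\||g|^2\big\|_{V'}^2\le\eps\|g\|_V^2+c_\eps\Psi(\|g\|^2)\qquad\text{for all }\eps>0.
\end{equation}
Indeed, the Fourier coefficients of $|g|^2$ are bounded by $\|g\|^2$. Splitting
at frequency $N\ge2$ and using \eqref{LA}, we bound the left-hand side by
$c\|g\|^4\log N+cN^{-2}\|g\|^2\|g\|_V^2$. We then take for $N^2$ a large
multiple of $e+\|g\|^2$.

Our assumptions on the coefficients are
\begin{align}
 &F\in C^3(\RR),\qquad F\ge-c_0,\qquad -\lambda\le F''(r)\le c_F(1+|r|^{p_F}),
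  \tag{F}\label{hpF}\\
 &\kappa\in C([0,\infty)),\qquad \kappa_0(1+r)^q\le\kappa(r)\le\kappa_1(1+r)^q,
  \qquad q\ge0,\tag{K}\label{hpK}
\end{align}
where $c_0,\lambda,c_F,p_F\ge0$ and $\kappa_0,\kappa_1>0$. Both are implied by
the hypotheses of \cite{EGS}. We put $K(r):=\int_0^r\kappa$.

A state is a triple $z=(\vu,\fhi,\vt)$, with $\mu$ determined by \eqref{CH2}.
Its energy is
\[
 \calE(z):=\io\Big(\frac12|\vu|^2+\frac12|\nabla\fhi|^2+F(\fhi)+\vt\Big).
\]
We use three sets of states, each with the distance induced by the natural norm:
\begin{align*}
 \calH&:=\{z\in H\times V\times L^1(\Omega):\ \dive\vu=0,\ \vt\ge0\},\\
 \calV_q&:=\{z\in\calH:\ \vu\in V,\ \fhi\in H^2(\Omega),\ \vt\in L^{q+2}(\Omega),\
  \Delta\fhi+\vt\in V\},\\
 \calW&:=\calH\cap\big(C^1(\Omega)\times H^3(\Omega)\times C^1(\Omega)\big).
\end{align*}
The last condition in the definition of $\calV_q$ means that $\mu\in V$. Unlike
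\cite{EGS}, we do not require $\log\vt\in L^1(\Omega)$. The following class is
essentially that of \cite{ERS2}.

\begin{defi}\label{def:strong}
A \emph{strong solution} on $[0,T]$ is a distributional solution of
\eqref{incom}--\eqref{calore} with $\vt\ge0$ and
\begin{gather*}
 \vu\in H^1(0,T;H)\cap L^2(0,T;H^2(\Omega)),\qquad
 \fhi\in H^1(0,T;V)\cap L^2(0,T;H^3(\Omega)),\\
 \mu\in L^\infty(0,T;V)\cap L^2(0,T;H^3(\Omega)),\\
 \vt\in H^1(0,T;V')\cap L^\infty(0,T;L^{q+2}(\Omega)),\qquad K(\vt)\in L^2(0,T;V).
\end{gather*}
\end{defi}

Let us explain informally where the difficulty lies. For $q\ge2$ the entropy
production controls $\nabla\vt$ in $L^2$, and hence also $\nabla\vu$ and
$\nabla\mu$. This is the starting point of \cite{ERS2,EGS}, and a modification of
it works for $q>1$. For $q\le1$ we have no such a priori bound. Consider a
structure of size $\ell$ with $\fhi\sim1$ and $\mu,\vt\sim\ell^{-2}$. It has
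energy of order one and evolves in time $\ell^4$. On this scale heat conduction
is at most comparable with the other terms of \eqref{calore}, and it is
negligible if $q<1$. The problem is thus critical for the energy.

Two facts replace the missing bound. First, the equation for $\vt e^\fhi$, the
exponential of the entropy, does not contain the term $\vt\Delta\mu$. A
renormalization of this quantity shows that $\nabla\mu$ is small, in a weak
scale-invariant norm, on most of the time scales preceding any given instant
(Lemma~\ref{lem:entropy}). Growth of the strong norms would force it to be
bounded below on all of them. Second, positivity of $\vt$ and the bound for
$\nabla\fhi$ prevent heat from concentrating on shorter length scales, with a
logarithmic rate (Lemma~\ref{lem:conc}). For $q=0$ this gain compensates for the
logarithm lost when \eqref{loginq} is applied to the viscous heating.

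\section{Main results}\label{sec:main}

\begin{teor}\label{teo:main}
Assume \eqref{hpF} and \eqref{hpK}, with any $q\ge0$. For every $z_0\in\calV_q$
and $T>0$ there is a unique strong solution on $[0,T]$ with $z(0)=z_0$. The
resulting global solution conserves $\vu_\Omega$, $\fhi_\Omega$ and $\calE$, and
\begin{equation}\label{unif}
 \sup_{t\ge0}\|z(t)\|_{\calV_q}\le Q(\|z_0\|_{\calV_q}).
\end{equation}
For $t\ge\tau>0$ and $1<p<\infty$ it satisfies
\begin{equation}\label{smoothing}
 \|z(t)\|_{\calW}+\|(\vu,K(\vt))\|_{W^{2,1}_p((t,t+1)\times\Omega)}
 +\|\mu\|_{W^{4,1}_p((t,t+1)\times\Omega)}\le Q(\|z_0\|_{\calH},\tau^{-1},p).
\end{equation}
For $t>0$ the map $S(t):z_0\mapsto z(t)$ is continuous from $\calV_q$ to $\calW$.
\end{teor}

Data as in \eqref{EGSdata} belong to $\calV_q$, and the solutions of \cite{EGS}
are strong solutions. So, under the hypotheses of that paper, they coincide with
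ours. Since \eqref{smoothing} involves only the energy norm of the datum, we can
also treat the whole energy space.

\begin{teor}\label{teo:energy}
Assume \eqref{hpF} and \eqref{hpK}. For every $z_0\in\calH$ there exists
$z\in C([0,\infty);\calH)$ with $z(0)=z_0$ which is a strong solution on
$[\tau,T]$ whenever $0<\tau<T$. Every such \emph{energy solution} conserves
$\vu_\Omega$, $\fhi_\Omega$ and $\calE$ on $[0,\infty)$ and satisfies
\eqref{smoothing}. If $\vt_0\not\equiv0$, then $\min_\Omega\vt(t)>0$ for all $t>0$.
\end{teor}

For $\bm\in\RR^2$ and $m,M\in\RR$, let $\calV_q(\bm,m,M)$ be the set of
$z\in\calV_q$ with $\vu_\Omega=\bm$, $\fhi_\Omega=m$ and $\calE(z)=M$.

\begin{teor}\label{teo:att}
Assume \eqref{hpF} and \eqref{hpK}, and let $\calV_q(\bm,m,M)$ be nonempty. Then
$S(t)$ has a global attractor $\calA$ in $\calV_q(\bm,m,M)$. The set $\calA$ is
compact in $\calW$, $S(t)\calA=\calA$ for all $t\ge0$, and
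\[
 \lim_{t\to\infty}\ \sup_z\ \operatorname{dist}_{\calW}(z(t),\calA)=0,
\]
where the supremum is over all energy solutions with invariants $(\bm,m,M)$.
\end{teor}

\section{Proof of Theorem~\ref{teo:main} part I: a priori estimates}\label{sec:apriori}

In this section $F$ and $\kappa$ are smooth, and $z$ is a smooth solution on
$[0,T_*)$ with $\vt>0$. The means of $\vu$ and $\fhi$ are constant. Testing
\eqref{ns}, \eqref{CH1} and \eqref{calore} by $\vu$, $\mu+\vt$ and $1$ shows that
$\calE$ is constant too. Hence, at all times,
\begin{equation}\label{E}
 \|\vu\|+\|\fhi\|_V+\|\vt\|_1\le E,\qquad E=Q(\|z(0)\|_{\calH}).
\end{equation}
The positive constants $c,C$ depend only on $E$, on $F(0)$ and $F'(0)$, and on
the constants in \eqref{hpF} and \eqref{hpK}. In particular $F'(\fhi)$ and
$F''(\fhi)$ are bounded in every $L^p(\Omega)$, $p<\infty$. We write
$D_t:=\partial_t+\vu\cdot\nabla$, $f:=|\nabla\vu|^2+|\nabla\mu|^2$, and
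\begin{gather*}
 Y:=\|\nabla\mu\|^2,\qquad U:=\|\nabla\vu\|^2,\qquad
 \Theta:=\io\int_0^\vt K(r)\dd r,\\
 Z:=\|\nabla\Delta\mu\|^2,\quad W:=\io\vt|\Delta\mu|^2,\quad
 R:=\|\Delta\vu\|^2,\quad J:=\|\nabla K(\vt)\|^2,\quad \calD:=Z+W+R+J.
\end{gather*}
Note that $1+\Theta$ is comparable to $\io(1+\vt)^{q+2}$ and that
$\|\nabla\vt\|^2\le CJ$. Our goal is the following estimate.

\begin{prop}\label{prop:apriori}
For $0\le t<T_*$,
\[
 \|z(t)\|_{\calV_q}+\int_t^{\min\{t+1,T_*\}}\calD
 \le\min\big\{Q(E,t^{-1}),\,Q(E,\|z(0)\|_{\calV_q})\big\}.
\]
\end{prop}

\subsection{Preliminaries and technical results}

For $0<\ell\le1$, let $\calP_\ell$ be the partition of $\Omega$ into squares of
side $r=1/\lceil1/\ell\rceil\in[\ell/2,\ell]$. The weak norm of $\nabla\mu$
mentioned above is
\[
 \beta_\ell:=\ell\Big(\sum_{\omega\in\calP_\ell}\|\nabla\mu\|_{L^1(\omega)}^2\Big)^{1/2}.
\]

\begin{lemm}\label{lem:static}
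At every time, for $0<\ell\le1$ and $p>1$,
\begin{gather}
 \ell\|\mu\|\le C(1+\beta_\ell),\qquad
 \ell^4Y\le C\beta_\ell^{4/3}(\ell^8Z)^{1/3}+C\beta_\ell^2,\label{beta}\\
 \|\mu\|^4\le C(1+Y),\qquad \|\fhi\|_{H^3}^2\le C(1+Y+\|\nabla\vt\|^2),\label{muphi}\\
 \io(1+\vt)^p\le C_p(1+J)^{\frac{p-1}{2q+2}},\qquad \|K(\vt)\|_V^2\le C(1+J),\label{thetap}\\
 Y^2\le C(1+Z),\qquad \Theta^2\le C(1+J),\qquad U^2\le CR.\label{damp}
\end{gather}
\end{lemm}

\begin{proof}
For $\omega\in\calP_\ell$, let $\chi\in C_c^\infty(\omega)$ be a rescaled copy of
a fixed function with integral one. By the Sobolev--Poincar\'e inequality and
\eqref{CH2},
\begin{align*}
 \|\mu\|_{L^2(\omega)}&\le c\|\nabla\mu\|_{L^1(\omega)}+r|(\mu,\chi)|\\
 &\le c\|\nabla\mu\|_{L^1(\omega)}+cr^{-1}\big(\|\nabla\fhi\|_{L^2(\omega)}
 +\|F'(\fhi)\|_{L^2(\omega)}+\|\vt\|_{L^1(\omega)}\big).
\end{align*}
Summing the squares gives the first bound in \eqref{beta}. The second follows
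from \eqref{GN2} with $g=\nabla\mu$ and H\"older's inequality for sums.

Since $\beta_\ell^2\le\ell^4Y$, the choice $\ell=(1+Y)^{-1/4}$ gives the first
bound in \eqref{muphi}. For the second, differentiate \eqref{CH2} and use
$\|F''(\fhi)\nabla\fhi\|\le C\|\nabla\fhi\|_4\le C\|\fhi\|_{H^3}^{1/4}$.

To get \eqref{thetap}, apply \eqref{GN} on $\Omega$ with $a=1/(q+1)$ and
$b=p/(q+1)$ to $1+K(\vt)$, which is comparable to $(1+\vt)^{q+1}$. Finally,
\eqref{damp} follows from $Y\le\|\mu\|^{4/3}Z^{1/3}$, from \eqref{thetap} with
$p=q+2$, and from $U\le\|\vu\|R^{1/2}$.
\end{proof}

The next lemma rules out concentration of heat below the scale $Y^{-1/4}$.

\begin{lemm}\label{lem:conc}
At every time and for every $\eps>0$,
\begin{equation}\label{conc1}
 \io(1+\vt)^{2q+3}\le\eps J+C_\eps(1+Y)^{q+1}.
\end{equation}
Moreover, if $\Lambda\ge e+Y$ and $L:=\log\Lambda$, then
\begin{equation}\label{conc2}
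 \|\vt\|+\|\Delta\fhi\|+\|\nabla\fhi\|_\infty
 \le C\big(\Lambda^{3/8}+L^{-1/4}\|\nabla\vt\|^{1/2}\big).
\end{equation}
\end{lemm}

\begin{proof}
Let $p_s$ be the heat kernel of $\Omega$. The function
$sp_s(x)=\frac1{4\pi}\sum_{k\in\mathbb Z^2}e^{-|x-k|^2/4s}$ is nondecreasing in
$s$. As $\vt\ge0$, so is $s\|e^{s\Delta}\vt\|^2=s(p_{2s}*\vt,\vt)$. Put
$s_0:=\Lambda^{-1/2}$. Since $\vt=-\Delta\fhi+F'(\fhi)-\mu$, for $0<s<s_0$ we get
\begin{equation}\label{mono}
 s\|e^{s\Delta}\vt\|^2\log\frac{s_0}s\le\int_0^{s_0}\|e^{\sigma\Delta}\vt\|^2\dd\sigma
 \le\|\nabla\fhi\|^2+2s_0\|F'(\fhi)-\mu\|^2\le C,
\end{equation}
where the last step uses \eqref{muphi}.

To prove \eqref{conc1}, take $\Lambda=e+Y$ and $\ell=\eta\Lambda^{-1/4}$ with
$0<\eta<1/2$. On each $\omega\in\calP_\ell$ we have
$e^{\ell^2\Delta}\vt\ge c\ell^{-2}\int_\omega\vt$. Hence \eqref{mono} gives
\[
 \int_\omega(1+\vt)\le\ell^2+C\ell\|e^{\ell^2\Delta}\vt\|\le C|\log\eta|^{-1/2}.
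\]
Apply \eqref{GN} to $1+K(\vt)$ with $a=1/(q+1)$ and $b=a+2$, and sum over
$\omega$. We obtain
\[
 \io(1+\vt)^{2q+3}\le C|\log\eta|^{-1/2}J+C\ell^{-4q-4},
\]
and it suffices to choose $\eta$ small.

To prove \eqref{conc2}, let $g_N$ be the part of $g$ with frequencies
$N\le|k|<2N$, for $N=1,2,4,\dots$. We always have
$\|\Delta\fhi_N\|\le C\min\{N,N^{-1}\|\fhi\|_{H^3}\}$. If $N\ge\Lambda^{3/8}$,
then \eqref{mono} with $s=N^{-2}$ gives $\|\vt_N\|\le CNL^{-1/2}$, and so
\[
 \|\Delta\fhi_N\|\le\|\vt_N\|+C\Lambda^{1/4}\le CNL^{-1/2}.
\]
Summing over $N$ and using Bernstein's inequality, we find
\[
 \|\Delta\fhi\|+\|\nabla\fhi\|_\infty\le C\sum_N\|\Delta\fhi_N\|
 \le C\big(\Lambda^{3/8}+L^{-1/4}\|\fhi\|_{H^3}^{1/2}\big).
\]
We conclude by \eqref{muphi}, since $\|\vt\|\le\|\Delta\fhi\|+C\Lambda^{1/4}$.
\end{proof}

For a smooth function $h$, equation \eqref{calore} has the renormalized form
\begin{equation}\label{renorm}
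 D_th(\vt)-\dive\big(h'\kappa\nabla\vt-\vt h'\nabla\mu\big)
 =-h''\kappa|\nabla\vt|^2+h'f+(\vt h')'\nabla\vt\cdot\nabla\mu.
\end{equation}
Take $h=h_0(\vt):=\log(1+\vt/\kappa_0)$. Then
$(\vt h_0')'=\kappa_0(\kappa_0+\vt)^{-2}$, so by Young's inequality the
right-hand side is at least
$\frac12(-h_0''\kappa|\nabla\vt|^2+h_0'f)\ge0$. Since $0\le h_0\le\vt/\kappa_0$,
it follows that
\begin{equation}\label{Sigma}
 \int_0^{T_*}\Sigma\le C,\qquad
 \Sigma:=\io\Big(\frac{\kappa(\vt)|\nabla\vt|^2}{(1+\vt)^2}+\frac f{1+\vt}\Big).
\end{equation}

\subsection{The second energy estimate}

\begin{lemm}\label{lem:second}
There are constants $A,B\ge1$ such that $X:=e+Y+A\Theta+BU$ satisfies
\begin{equation}\label{second}
 X'+\frac12\calD\le C\big(1+\Psi(U)+\Pi\big),\qquad X^2\le C(1+\calD),
\end{equation}
where $\Pi:=Y^2$ if $q\le1$, and $\Pi:=\Psi(Y)+Y\Theta$ if $q>1$.
\end{lemm}

\begin{proof}
$\bullet$ \textsc{Velocity.} Test \eqref{ns} by $-\Delta\vu$. The convective term
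vanishes on the two-dimensional torus, so
\begin{equation}\label{ens}
 U'+R\le G:=\|\Delta\fhi\|^2\|\nabla\fhi\|_\infty^2.
\end{equation}
By interpolation, \eqref{E} and \eqref{muphi}, we have
$G\le C\|\fhi\|_{H^3}^2\le C_0(1+Y^2+J)$.

$\bullet$ \textsc{Chemical potential.} With
$\mathbb S:=\nabla\vu+(\nabla\vu)^T$ we have
$\Delta D_t\fhi=D_t\Delta\fhi+\dive(\mathbb S\nabla\fhi)$. Applying $D_t$ to
\eqref{CH2} therefore gives
\begin{equation}\label{mueq}
 D_t\mu+\Delta^2\mu=\dive(\mathbb S\nabla\fhi)+(F''(\fhi)+\vt)\Delta\mu-\Delta K(\vt)-f.
\end{equation}
Testing by $-\Delta\mu$, we get
\[
 \frac12Y'+Z+W\le\lambda\|\Delta\mu\|^2
 +(\mathbb S\nabla\fhi-\nabla K(\vt),\nabla\Delta\mu)+(f+\vu\cdot\nabla\mu,\Delta\mu).
\]
We have $\|\Delta\mu\|^2+\|\nabla\mu\|_\infty^2\le CY^{1/2}Z^{1/2}$. So the terms
containing $\lambda$, $\vu\cdot\nabla\mu$ and $|\nabla\mu|^2$ are bounded by
$C(1+Y)Z^{1/2}$. Next,
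\[
 \|\mathbb S\nabla\fhi\|^2\le CU\|\nabla\fhi\|_\infty^2\le CR^{1/2}\|\fhi\|_{H^3}
 \le C(1+Y+J+R).
\]
The term containing $|\nabla\vu|^2$ is estimated by \eqref{loginq}. After
enlarging $C_0$, we arrive at
\begin{equation}\label{Yineq}
 Y'+Z+2W\le C_0\big(1+J+R+Y^2+\Psi(U)\big).
\end{equation}

$\bullet$ \textsc{Temperature.} Testing \eqref{calore} by $K=K(\vt)$ gives
\[
 \Theta'+J=-(\vt K,\Delta\mu)+(K,|\nabla\mu|^2)+(K,|\nabla\vu|^2).
\]
Let $\eps>0$. By \eqref{loginq} and \eqref{thetap}, the last term is at most
$\frac18J+\eps R+C_\eps(1+\Psi(U))$.

Suppose $q\le1$. Then \eqref{conc1} yields
\[
 |(\vt K,\Delta\mu)|\le\eps W+C_\eps\io(1+\vt)^{2q+3}\le\eps W+\tfrac18J+C_\eps(1+Y^2).
\]
Also $\|K\|\le C(1+J)^{3/8}$ by \eqref{thetap}, whence
\[
 (K,|\nabla\mu|^2)\le C(1+J)^{3/8}Y^{3/4}Z^{1/4}\le\tfrac18J+\eps Z+C_\eps(1+Y^2).
\]

Suppose $q>1$. Then we bound $(K,|\nabla\mu|^2)$ by
$\frac18J+\frac\eps2Z+C_\eps(1+\Psi(Y))$, using \eqref{loginq}. Moreover
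$|\nabla(\vt K)|\le C\vt|\nabla K|$ and
$\|\vt\|^4\le\|\vt\|_1\|\vt\|_3^3\le C(1+\Theta)$, so that
\[
 |(\vt K,\Delta\mu)|\le CJ^{1/2}\|\vt\|\,\|\nabla\mu\|_\infty
 \le\tfrac18J+\tfrac\eps2Z+C_\eps Y(1+\Theta).
\]
In both cases,
\begin{equation}\label{Thineq}
 \Theta'+\tfrac12J\le\eps(Z+W+R)+C_\eps\big(1+\Psi(U)+\Pi\big).
\end{equation}
Choose $B=C_0+2$, $A=2(C_0+BC_0+1)$ and $\eps=1/(2A)$. Adding \eqref{Yineq}, $B$
times \eqref{ens} and $A$ times \eqref{Thineq} gives the first inequality in
\eqref{second}. The second follows from \eqref{damp}.
\end{proof}

By \eqref{CH2} and \eqref{muphi}, each of $X$ and $\|z\|_{\calV_q}$ is bounded by
a function of the other and of $E$. By \eqref{second},
$X'+\frac12\calD\le CX^3$, so $X\le2X(0)$ on a time interval of length
$c/X(0)^2$. Since \eqref{E} is invariant under time translations,
Proposition~\ref{prop:apriori} will follow once we prove
\begin{equation}\label{goal}
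 X(t)\le Q(E,t^{-1})\qquad\text{for }0<t<\min\{1,T_*\}.
\end{equation}

\subsection{The case $q>1$}

In \eqref{renorm} take $h(0)=0$ and $h'=(1+\vt)^{-\alpha}$, where
$\alpha=\min\{1,q-1\}$. Then $0\le h\le\vt$ and $0\le(\vt h')'\le h'$. The
right-hand side of \eqref{renorm} is therefore at least
\[
 (1+\vt)^{-\alpha}\Big(\alpha\kappa_0(1+\vt)^{q-1}-\frac14\Big)|\nabla\vt|^2
 \ge\big(c-C\mathbf 1_{\{\vt\le C\}}\big)|\nabla\vt|^2.
\]
Together with \eqref{Sigma}, this gives $\int_0^{T_*}\|\nabla\vt\|^2\le C$. From
$\ddt\io\vt=Y+U+(\nabla\vt,\nabla\mu)$ we then get $\int_0^{T_*}(Y+U)\le C$.

By \eqref{second}, $X'+cX^2\le gX\log X$ with $g:=C(1+Y+U)$. Hence $y:=\log X\ge1$
satisfies $y'+cy^2\le gy$. This implies $(y^{-1}\exp\int_0^tg)'\ge c$, so
$y(t)\le C/t$ for $t\le1$. Thus \eqref{goal} holds.

\subsection{The case $q\le1$: a renormalized entropy}

Concave renormalizations of the heat equation are a standard tool for
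heat-conducting fluids, see \cite{Fe}. Here we renormalize the entropy
$\log\vt+\fhi$ relative to a smoothed final state, at a level which depends on
time. The point of the next lemma is that the exponent of $\Gamma$ is smaller
than one.

\begin{lemm}\label{lem:entropy}
Let $q\le1$, $T<T_*$ and $0<\sigma_1<\sigma_2\le\min\{1,T\}$, and suppose that
$\Gamma:=\log(\sigma_2/\sigma_1)\ge1$. Put $\ell=\ell(t):=(T-t)^{1/4}$ and
$\beta(t):=\beta_{\ell(t)}(t)$. Then
\begin{equation}\label{entropy}
 I:=\int_{T-\sigma_2}^{T-\sigma_1}\beta(t)^2\,\frac{\mathrm dt}{T-t}\le C\,\Gamma^{2/3}.
\end{equation}
\end{lemm}

\begin{proof}
Let $a\in(0,1]$ be a parameter; no constant will depend on it. Define
\[
 \psi:=e^{\ell^2\Delta}\fhi(T),\quad w:=\fhi-\psi,\quad \delta:=a\ell^{-2},\quad
 \zeta:=\vt e^w,\quad \calF:=\io\delta\log\Big(1+\frac\zeta\delta\Big).
\]

$\bullet$ \textsc{Bounds for $w$ and $\calF$.} We have
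$\fhi_t=-\Delta^2\fhi+\Delta(F'(\fhi)-\vt)-\vu\cdot\nabla\fhi$. By \eqref{E} and
\eqref{heat}, $\|e^{s\Delta}\fhi_t\|\le Cs^{-3/2}$ at all times for $0<s\le1$.
Write
\[
 w(t)=(1-e^{\ell^2\Delta})\fhi(t)+e^{\ell^2\Delta}(\fhi(t)-\fhi(T)).
\]
As $T-t=\ell^4$, we obtain $\|w\|\le C\ell$. Clearly $\|\nabla w\|\le C$ and
$\|\Delta\psi\|\le C\ell^{-1}$. Thus the numbers
$n_\omega^2:=\|\nabla w\|_{L^2(\omega)}^2+\ell^{-2}\|w\|_{L^2(\omega)}^2$,
$\omega\in\calP_\ell$, have bounded sum. By \eqref{MT},
$\int_\omega e^{4|w|}\le C\ell^2$. Since $|e^{-w}-1|\le|w|e^{|w|}$, we also get
$\int_\omega|e^{-w}-1|^2\le C\ell\|w\|_{L^4(\omega)}^2\le C\ell^2n_\omega^2$.
Therefore
\begin{equation}\label{expw}
 \max_{\omega\in\calP_\ell}\int_\omega e^{-w}\le C\ell^2,\qquad \|e^{-w}-1\|\le C\ell.
\end{equation}
Moreover $\log(1+\vt e^w/\delta)\le e\vt/\delta+(w-1)_+\le e\vt/\delta+w^2$,
which gives $0\le\calF\le C$.

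Now use $\Delta w=F'(\fhi)-\mu-\vt-\Delta\psi$. The term containing $\vt$ has a
favorable sign, because $(1-e^{-w})\vt\le\vt$. By \eqref{expw} and \eqref{beta},
\begin{equation}\label{gradw}
 \io e^{-w}|\nabla w|^2=\io(e^{-w}-1)\Delta w
 \le\|\vt\|_1+C\ell\big(1+\|\mu\|+\|\Delta\psi\|\big)\le C(1+\beta).
\end{equation}

$\bullet$ \textsc{The derivative of $\calF$.} Equations \eqref{CH1} and
\eqref{calore} give
\[
 D_t\zeta=e^w(\Delta K(\vt)+f)-\zeta D_t\psi.
\]
The expression $\delta\log(1+\zeta/\delta)$ increases with $\delta$, and $\delta$
increases with $t$. With $\rho:=\vt+\delta e^{-w}$ we thus have
\begin{equation}\label{Fprime}
 \calF'\ge\delta\io\frac{|\nabla\mu|^2}\rho+\delta\io\frac{\Delta K(\vt)}\rho
 -\io\frac{\delta\zeta}{\delta+\zeta}\big(\psi_t+\vu\cdot\nabla\psi\big).
\end{equation}
By \eqref{expw}, $\int_\omega\rho\le C$ for all $\omega\in\calP_\ell$. Applying
the Cauchy--Schwarz inequality on each square, we see that the first term is at
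least $c\delta\ell^{-2}\beta^2=ca\ell^{-4}\beta^2$.

For the second term we use $\kappa\le\kappa_1(1+\vt)$ and then \eqref{gradw}:
\begin{align*}
 \io\frac{\Delta K(\vt)}\rho
 &=\io\frac\kappa{\rho^2}\nabla\vt\cdot(\nabla\vt-\delta e^{-w}\nabla w)
 \ge-\frac14\io\frac{\kappa\,\delta^2e^{-2w}}{\rho^2}|\nabla w|^2\\
 &\ge-C\io(1+\delta e^{-w})|\nabla w|^2\ge-C-C\delta(1+\beta).
\end{align*}

In the last term of \eqref{Fprime}, the factor $\delta\zeta/(\delta+\zeta)$ is at
most $\delta$ and has integral at most $\calF$. Its $L^2$-norm is thus at most
$C\delta^{1/2}$. Also $\psi_t=-\frac12\ell^{-2}\Delta\psi$ and
$\|\vu\cdot\nabla\psi\|_1\le C$. Collecting these bounds,
\begin{equation}\label{Fprime2}
 \calF'\ge ca\ell^{-4}\beta^2-Ca^2\ell^{-4}(1+\beta)-C\ell^{-2}
 -Ca^{1/2}\ell^{-3}\|\Delta\psi\|.
\end{equation}

$\bullet$ \textsc{Integration.} On $[T-\sigma_2,T-\sigma_1]$ we have
$\int\ell^{-4}\dd t=\Gamma$, $\int\ell^{-2}\dd t\le2$, and
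\[
 \int\ell^{-2}\|\Delta\psi\|^2\dd t\le2\int_0^\infty\|e^{s\Delta}\Delta\fhi(T)\|^2\dd s
 =\|\nabla\fhi(T)\|^2\le C.
\]
Integrating \eqref{Fprime2} and using the Cauchy--Schwarz inequality, we get
\[
 aI\le C\big(1+a^2\Gamma+a^2(\Gamma I)^{1/2}+(a\Gamma)^{1/2}\big).
\]
Hence $I\le C\big(a^{-1}+a\Gamma+(\Gamma/a)^{1/2}\big)$. The choice
$a=\Gamma^{-1/3}$ proves \eqref{entropy}.
\end{proof}

\subsection{The case $q\le1$: conclusion}

Put $\widehat X:=X+\Psi(U)^{1/2}$. We show that a large upper bound for
$\widehat X$ improves after a short time.

\begin{lemm}\label{lem:improve}
Let $q\le1$. There is a constant $\Lambda_0$ with the following property. If
$\Lambda\ge\Lambda_0$ and $\widehat X\le\Lambda$ on
$[T-\Lambda^{-1/2},T]\subset[0,T_*)$, then $\widehat X(T)\le\Lambda/8$.
\end{lemm}

\begin{proof}
Let $L:=\log\Lambda$. We enlarge $\Lambda_0$ several times below. The constants
$c,C$ do not depend on $\Lambda$.

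$\bullet$ \textsc{Step 1: the velocity.} Let $d:=L^{5/8}/\Lambda$ and
$t\in[T-\frac12\Lambda^{-1/2},T]$. For large $\Lambda$ the hypothesis holds on
$[t-d,t]$, and \eqref{second} gives
\begin{equation}\label{Dint}
 \int_{t-d}^t\calD\le C\Lambda+C\Lambda^2d\le C\Lambda^2d.
\end{equation}
Test \eqref{calore} by $\vt$. We have
$\|\vt\|_3^{3/2}\le C\|\vt\|(1+J)^{1/4}$ by \eqref{GN}, and
\[
 \|f\|\le C\big(U^{1/2}R^{1/2}+Y^{3/4}Z^{1/4}\big)\le C(1+\calD)^{3/4}
\]
by \eqref{damp}. Using these bounds and then \eqref{conc2}, we obtain
\begin{align*}
 \frac12\ddt\|\vt\|^2+\kappa_0\|\nabla\vt\|^2
 &\le W^{1/2}\|\vt\|_3^{3/2}+\|\vt\|\,\|f\|\le C\|\vt\|(1+\calD)^{3/4}\\
 &\le C\big(\Lambda^{3/8}+L^{-1/4}\calD^{1/4}\big)(1+\calD)^{3/4}
 \le CL^{-1/4}(\Lambda^2+\calD).
\end{align*}
Since $\|\vt\|^2\le C\Lambda$, \eqref{Dint} yields
$\int_{t-d}^t\|\nabla\vt\|^2\le C\Lambda L^{3/8}$. By \eqref{conc2} again, the
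function $G$ in \eqref{ens} satisfies
$G\le C(\Lambda^{3/2}+L^{-1}\|\nabla\vt\|^2)$. Hence
$\int_{t-d}^tG\le C\Lambda L^{-5/8}$.

By \eqref{ens} and \eqref{damp}, the function $y(s):=U(s)-\int_{t-d}^sG$
satisfies $y'\le-c\,(y_+)^2$. So $y(t)\le C/d$, and $U(t)\le C\Lambda L^{-5/8}$.
We have proved that
\begin{equation}\label{Usmall}
 \Psi(U)\le C\Lambda^2L^{-1/4}\qquad\text{on }[T-\tfrac12\Lambda^{-1/2},T].
\end{equation}
In particular $\Psi(U(T))^{1/2}\le\Lambda/16$ for large $\Lambda$. It remains to
prove $X(T)\le\Lambda/16$. Assume the contrary.

$\bullet$ \textsc{Step 2: a lower bound for $X$.} Consider a time in the interval
of \eqref{Usmall} at which $X\ge\Lambda L^{-1/16}$. Then
$\calD\ge cX^2\ge c\Lambda^2L^{-1/8}$, so the term $1+\Psi(U)$ in \eqref{second}
can be absorbed when $\Lambda$ is large. At such times, therefore,
\begin{equation}\label{clean}
 X'+\frac14\calD\le C_1Y^2,\qquad \calD\ge8c_1X^2,
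\end{equation}
and in particular $(1/X)'\ge-C_1$. Let $\sigma_*:=L^{1/32}/\Lambda$. For large
$\Lambda$ we have $16+C_1L^{1/32}<L^{1/16}$. A continuity argument, backward from
$T$, now shows that \eqref{clean} holds on all of $[T-\sigma_*,T]$, and that on
this interval
\begin{equation}\label{lower}
 \frac1{X(t)}\le\frac{16}\Lambda+C_1(T-t).
\end{equation}

$\bullet$ \textsc{Step 3: $\beta$ is bounded below on a set of positive density.}
Let
\[
 \calG:=\{t\in[T-\sigma_*,T]:\ \calD(t)\le8C_1Y(t)^2\}.
\]
Outside $\calG$, \eqref{clean} gives $X'\le-\frac18\calD$, so $(1/X)'\ge c_1$.
Hence, for $0<\sigma\le\sigma_*$,
\[
 \frac{16}\Lambda\ge\frac1{X(T)}-\frac1{X(T-\sigma)}
 \ge c_1\sigma-(c_1+C_1)\big|\calG\cap[T-\sigma,T]\big|.
\]
Put $\sigma_0:=32/(c_1\Lambda)$ and $\gamma:=c_1/(4c_1+4C_1)\le1/4$. If
$\sigma_0\le\sigma\le\sigma_*$, then $|\calG\cap[T-\sigma,T]|\ge2\gamma\sigma$,
and consequently
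\begin{equation}\label{density}
 \big|\calG\cap[T-\sigma,T-\gamma\sigma]\big|\ge\gamma\sigma.
\end{equation}
Let $t\in\calG$ with $\ell^4=T-t\ge\gamma\sigma_0$. By \eqref{lower},
$\ell^4X\ge c$. By \eqref{clean} and the definition of $\calG$, we have $X\le CY$
and $Z\le CY^2$. The second inequality in \eqref{beta} then gives
\[
 c\le\ell^4Y\le C(\beta^4+\beta^2),
\]
so $\beta(t)\ge c$.

$\bullet$ \textsc{Step 4: contradiction.} Let $n$ be the largest integer with
$\gamma^{n-1}\sigma_*\ge\sigma_0$. Apply \eqref{density} with
$\sigma=\gamma^j\sigma_*$ for $j=0,\dots,n-1$, and compare with
Lemma~\ref{lem:entropy}:
\[
 cn\le\int_{T-\sigma_*}^{T-\gamma^n\sigma_*}\beta^2\,\frac{\mathrm dt}{T-t}
 \le C\big(n\log(1/\gamma)\big)^{2/3}.
\]
Thus $n\le C$. But $\sigma_*/\sigma_0=c_1L^{1/32}/32$, so $n\to\infty$ as
$\Lambda\to\infty$. This is a contradiction if $\Lambda_0$ is large enough.
\end{proof}

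We now prove \eqref{goal} by the usual point-selection argument (compare
\cite{PQS}). Fix $0<t_0<\min\{1,T_*\}$ and let $T$ maximize $t^2\widehat X(t)$ on
$[0,t_0]$. Then $\widehat X\le\Lambda:=4\widehat X(T)$ on $[T/2,T]$. If
$\Lambda\ge\max\{\Lambda_0,4T^{-2}\}$, Lemma~\ref{lem:improve} would give
$\widehat X(T)\le\widehat X(T)/2$, which is impossible. Hence
\[
 t_0^2X(t_0)\le T^2\widehat X(T)\le\max\{\Lambda_0/4,1\}.
\]
This completes the proof of Proposition~\ref{prop:apriori}.

\section{Proof of Theorem~\ref{teo:main} part II: existence}\label{sec:exist}

\subsection{Higher regularity}

We use three classical estimates for linear equations. Each holds after an
arbitrarily short initial time interval is removed, with a bound that also
depends on the $L^2$-norm of $y$. The coefficients $a>0$, $1/a$ and
$\boldsymbol b$ are assumed bounded, and $2\le p<\infty$.
\begin{itemize}
\item[(P1)] A bounded solution of
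 $y_t-\dive(a\nabla y)+\boldsymbol b\cdot\nabla y=g\in L^3$ is bounded in a
 H\"older space \cite[Ch.~III, \S10]{LSU}.
\item[(P2)] If $a$ is uniformly continuous and
 $y_t-a\Delta y+\boldsymbol b\cdot\nabla y=g\in L^p$, then $y$ is bounded in
 $W^{2,1}_p$ \cite[Ch.~IV, \S\S9--10]{LSU}.
\item[(P3)] If $y_t+\Delta^2y=g\in L^p$, then $y$ is bounded in $W^{4,1}_p$. If
 $y_t-\Delta y=\dive g$ with $g\in L^p$, then $\nabla y$ is bounded in $L^p$, and
 $y$ is bounded when $p>4$ (maximal regularity, see \cite[Ch.~6]{PS}).
\end{itemize}

\begin{lemm}\label{lem:higher}
A smooth solution as in Section~\ref{sec:apriori} satisfies \eqref{smoothing},
with the time intervals intersected with $[0,T_*)$. Moreover $\fhi(t)$ is bounded
in $W^{3,p}(\Omega)$ for $t\ge\tau$. Besides $E$, $\tau$, $p$ and the constants
of Section~\ref{sec:apriori}, the bounds depend only on a modulus of continuity
of $\kappa$ on bounded sets.
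\end{lemm}

\begin{proof}
We work on time intervals of length at most two contained in $[\tau/2,T_*)$, and
shorten them slightly from the left at each step. Here $L^p$ refers to space-time
integrability. Proposition~\ref{prop:apriori} bounds $X$ and $\int\calD$.

The tensor $\vu\otimes\vu+\nabla\fhi\otimes\nabla\fhi$ is bounded in every $L^p$,
$p<\infty$. Apply the Leray projection to \eqref{ns} and use (P3). We find that
$\vu$ is bounded and that $\nabla\vu$ is bounded in every $L^p$. Next,
$\|\nabla\mu\|_6^6\le CY^2Z$ and $\|\Delta\mu\|_3^3\le CY^{1/2}Z$. So
$g:=f+|\Delta\mu|$ is bounded in $L^3$, and by \eqref{thetap} so is $\vt$.

We bound $\vt$ by Moser's iteration. For $p\ge2$, test \eqref{calore} by
$(1+\vt)^{p-1}$ and put $y=(1+\vt)^{p/2}$. Then
\[
 \ddt\|y\|^2+2\kappa_0\|\nabla y\|^2\le p\io gy^2.
\]
Let $I'$ be obtained from a time interval $I$ by removing an initial piece of
length $d$. A cutoff in time and \eqref{LA} give
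\[
 \|y\|_{L^4(I'\times\Omega)}^2\le C(p+d^{-1})\|y\|_{L^3(I\times\Omega)}^2.
\]
Iterating with $p_j=2(4/3)^j$ and $d_j=2^{-j}d_0$, we bound $\vt$ in $L^\infty$.

Now (P1) gives a H\"older bound for $\vt$. Since
\begin{equation}\label{Keq}
 K(\vt)_t-\kappa(\vt)\Delta K(\vt)+\vu\cdot\nabla K(\vt)=\kappa(\vt)(f-\vt\Delta\mu),
\end{equation}
(P2) bounds $K(\vt)$ in $W^{2,1}_3$. By \eqref{CH2}, $\fhi(t)$ is bounded in every
$W^{2,p}(\Omega)$. Then \eqref{ns} and (P2) bound $\vu$ in every $W^{2,1}_p$.

At this point \eqref{mueq} and (P3) bound $\mu$ in $W^{4,1}_3$. By the parabolic
Sobolev embedding, $\nabla\mu$ and $\nabla^2\mu$ are bounded in every $L^p$.
Returning to \eqref{Keq} and then to \eqref{mueq}, we obtain the bounds for
$K(\vt)$ and $\mu$ for all $p<\infty$. For large $p$ they imply that $\vu$,
$K(\vt)$, $\mu$ and their gradients are bounded and uniformly H\"older
continuous. The bound for $\fhi$ follows from \eqref{CH2}.
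\end{proof}

In particular, for $t\ge\tau$ the functions $\vu$, $\vt$, $\mu$, $\Delta\fhi$ and
their gradients are equicontinuous in space and time. Thus $z(t)$ ranges in a
compact subset of $\calW$.

\subsection{Smooth solutions}

\begin{lemm}\label{lem:smooth}
Let $F$, $\kappa$ and $z_0\in\calH$ be smooth, with $\vt_0>0$. Then there is a
global smooth solution with $z(0)=z_0$ and $\vt>0$.
\end{lemm}

\begin{proof}
Extend $\kappa$ smoothly to $\RR$ so that $\kappa\ge\kappa_0/2$. Put
$v:=-\Delta\fhi-\vt$, so that $\mu=v+F'(\fhi)$, and let $\mathbb P$ be the Leray
projection. The system reads
\begin{align}
 \vu_t-\Delta\vu&=-\mathbb P(\vu\cdot\nabla\vu+\Delta\fhi\nabla\fhi),\label{sysu}\\
 \vt_t-\Delta K(\vt)&=\calR:=f-\vu\cdot\nabla\vt-\dive(\vt\nabla\mu)+\nabla\vt\cdot\nabla\mu,
  \label{syst}\\
 v_t+\Delta^2v&=\Delta(\vu\cdot\nabla\fhi)-\Delta^2F'(\fhi)-\Delta K(\vt)-\calR.\label{sysv}
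\end{align}
For $k\ge3$ let
\[
 N_k:=1+\|(\vu,\vt,v)\|_{H^k}^2+\fhi_\Omega^2,\qquad
 \mathfrak n:=\|(\vu,\vt,v,\fhi,\nabla\fhi)\|_{W^{1,\infty}}.
\]
Then $\|\fhi\|_{H^{k+2}}^2\le cN_k$. We use Moser's product, composition and
commutator inequalities \cite[Ch.~13, \S3]{Ta}. They bound the right-hand sides
of \eqref{sysu} and \eqref{syst} in $H^{k-1}$, and that of \eqref{sysv} in
$H^{k-2}$, by $Q(\mathfrak n)(N_k^{1/2}+\|v\|_{H^{k+1}})$. For $|\alpha|\le k$ they
also give
\[
 \big\|\partial^\alpha(\kappa(\vt)\nabla\vt)-\kappa(\vt)\nabla\partial^\alpha\vt\big\|
 \le Q(\mathfrak n)N_k^{1/2}.
\]
In the $H^k$ energy estimate the dissipation controls $\|(\vu,\vt)\|_{H^{k+1}}^2$
and $\|v\|_{H^{k+2}}^2$, and $\|v\|_{H^{k+1}}^2\le c\|v\|_{H^k}\|v\|_{H^{k+2}}$.
Therefore
\begin{equation}\label{tame}
 N_k'\le Q(\mathfrak n)N_k,
\end{equation}
where $Q$ depends on $k$, $F$ and $\kappa$.

The same computation applies to the Fourier--Galerkin approximation of
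\eqref{sysu}--\eqref{sysv}, and $\mathfrak n\le cN_3^{1/2}$. This yields a smooth
solution on an interval whose length depends only on $N_3(0)$. By \eqref{tame} it
can be continued as long as $\mathfrak n$ stays bounded. The maximum principle for
\eqref{calore} gives $\vt>0$. So Lemma~\ref{lem:higher} applies and bounds
$\mathfrak n$ away from $t=0$. Hence the solution is global.
\end{proof}

\subsection{Passage to the limit}\label{sub:limit}

Let $F$ and $\kappa$ satisfy \eqref{hpF} and \eqref{hpK}, and let $z_0\in\calH$.
Mollifications $F_n$ and $\kappa_n$ satisfy the same assumptions with constants
independent of $n$, for which we keep the same names. The $\kappa_n$ are
equicontinuous on bounded sets. Let $z_n$ be the solution given by
Lemma~\ref{lem:smooth} for these coefficients and the datum
\[
 z_{0,n}:=\big(e^{\Delta/n}\vu_0,\ e^{\Delta/n}\fhi_0,\ e^{\Delta/n}\vt_0+1/n\big).
\]
We have $z_{0,n}\to z_0$ in $\calH$, and the energies converge to $\calE(z_0)$.

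By Lemma~\ref{lem:higher} and the Arzel\`a--Ascoli theorem, a subsequence of
$z_n$ converges in $\calW$, locally uniformly for $t>0$. The limit $z$ satisfies
\eqref{smoothing}, solves the system almost everywhere, and has the same
invariants as $z_0$ for all $t>0$. It also inherits the equicontinuity noted
after Lemma~\ref{lem:higher}.

If $z_0\in\calV_q$, then $z_{0,n}$ is bounded in $\calV_q$. So
Proposition~\ref{prop:apriori} bounds $\|z_n\|_{\calV_q}$ and $\int_0^T\calD$ up to
$t=0$. By \eqref{muphi} and the equations, $z_n$ is then bounded in all the spaces
of Definition~\ref{def:strong}. For instance, $f-\vt\Delta\mu$ is bounded in
$L^2(0,T;L^{3/2}(\Omega))\subset L^2(0,T;V')$. Hence $z$ is a strong solution with
$z(0)=z_0$, and \eqref{unif} holds.

\section{Proof of Theorem~\ref{teo:main} part III: uniqueness}\label{sec:uniq}

As in \cite{EGS}, we compare temperatures in $V'$. We use the variable $v$ and a
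logarithmic Gronwall argument, which allow weaker regularity. Let $z_1,z_2$ be
strong solutions on $[0,T]$. In this section $\vu,\fhi,\mu,\vt,v,\calR$ denote
differences, and $C$ depends on the norms of $z_1,z_2$ in
Definition~\ref{def:strong}. Write
\[
 K(\vt_1)-K(\vt_2)=\bar\kappa\vt,\qquad \kappa_0\le\bar\kappa\le C(1+\vt_1+\vt_2)^q.
\]
Let $\calN:=(1-\Delta)^{-1}$, so that $\|g\|_{V'}^2=\langle g,\calN g\rangle$, and
set
\[
 \calZ:=\|\vu\|^2+\|\vt\|_{V'}^2+\|v\|_{V'}^2+\fhi_\Omega^2,\qquad
 \calD_*:=\calZ+\|\nabla\vu\|^2+\|v\|_V^2+\io\bar\kappa\vt^2.
\]
Since $-\Delta\fhi=v+\vt$, we have $\|\fhi\|_V^2\le C\calZ$. The $\fhi_i$ are
bounded in $H^2(\Omega)$ and $F\in C^3$, so
$\|F'(\fhi_1)-F'(\fhi_2)\|_V^2\le C\calZ$. In particular
$\|\mu\|_V^2\le C\calD_*$.

We test the differences of \eqref{sysu}, \eqref{syst} and \eqref{sysv} by $\vu$,
$\calN\vt$ and $\calN v$. On the left we use $-\Delta\calN=1-\calN$ and
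$\langle\Delta^2v,\calN v\rangle\ge\frac12\|v\|_V^2-\|v\|_{V'}^2$. There remain
three groups of terms.

$\bullet$ \textsc{Mechanical terms.} The right-hand side of \eqref{sysu} and the
first two terms on the right of \eqref{sysv} contribute at most
\[
 C\big(1+\|\vu_1\|_\infty+\|\nabla\fhi_1\|_\infty+\|\nabla\fhi_2\|_\infty\big)
 \calZ^{1/2}\calD_*^{1/2}.
\]
Here we used \eqref{LA} for the convective term, and wrote the capillary force in
divergence form.

$\bullet$ \textsc{Heat flux.} These terms add up to
\[
 \io\bar\kappa\vt\,(\calN\vt+v-\calN v)
 \le\frac14\io\bar\kappa\vt^2+C\|\bar\kappa\|\,\calZ^{1/4}\calD_*^{3/4},
\]
because $\|v\|_4^2\le c\|v\|_{V'}^{1/2}\|v\|_V^{3/2}$. We claim that
$\|\bar\kappa\|^4\in L^1(0,T)$. If $q\le2$, then $\|\bar\kappa\|$ is bounded. If
$q>2$, apply \eqref{GN} to $1+K(\vt_i)$ with $a=\frac{q+2}{q+1}$ and
$b=\frac{2q}{q+1}<a+1$. This gives
$\io(1+\vt_i)^{2q}\le C(1+\|\nabla K(\vt_i)\|)$, and the claim follows.

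$\bullet$ \textsc{Heat sources.} The difference
\[
 \calR=\nabla(\vu_1+\vu_2):\nabla\vu+\nabla(\mu_1+\mu_2)\cdot\nabla\mu
 -\dive(\vu_1\vt+\vu\vt_2)-\vt\Delta\mu_2-\vt_1\Delta\mu
\]
is tested by $\xi:=\calN(\vt-v)$. We have $\|\xi\|_V\le C\calZ^{1/2}$ and
$\|\xi\|_{H^2}\le C\min\{1,\calD_*^{1/2}\}$. By \eqref{LA} and the
Brezis--Gallouet inequality \cite{BG}, namely
$\|\xi\|_\infty^2\le c\|\xi\|_V^2\log(e+\|\xi\|_{H^2}/\|\xi\|_V)$, we get
\[
 \|\nabla\xi\|_4\le C\calZ^{1/4}\calD_*^{1/4},\qquad
 \|\xi\|_\infty^2\le C\calZ\log(e+1/\calZ).
\]
Integrating by parts in the divergence term and in the last term of $\calR$, we
find
\[
 |\langle\calR,\xi\rangle|\le C\calD_*^{1/2}\Big[
 \big(\|\vu_1\|_\infty+\|\vt_2\|_4+\|\Delta\mu_2\|_4\big)\calZ^{1/2}
 +(1+\|\nabla\vt_1\|)\|\xi\|_\infty+\|\vt_1\|_4\|\nabla\xi\|_4\Big].
\]

By Young's inequality, the three estimates give
$\calZ'\le g\,\calZ\log(e+1/\calZ)$, where
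\[
 g:=C\Big(1+\|\bar\kappa\|^4+\sum_{i=1}^2\big(\|\vu_i\|_{H^2}^2+\|\fhi_i\|_{H^3}^2
 +\|\mu_i\|_{H^3}^2+\|\nabla\vt_i\|^2+\|\vt_i\|_4^4\big)\Big).
\]
This function is integrable, since
$\|\vt_i\|_4^4\le c\|\vt_i\|^2\|\vt_i\|_V^2$. By Osgood's lemma, $\calZ(0)=0$
implies $\calZ\equiv0$, which proves uniqueness.

The same lemma shows that $\sup_{[0,T]}\calZ\to0$ as $\calZ(0)\to0$, uniformly
for data in a bounded subset of $\calV_q$. For $t>0$ the states $z_i(t)$ lie in a
compact subset of $\calW$. Hence $S(t):\calV_q\to\calW$ is continuous, and
Theorem~\ref{teo:main} is proved.\qed

\section{Proof of Theorems~\ref{teo:energy} and~\ref{teo:att}}\label{sec:long}

\subsection{Data of finite energy}

Let $z_0\in\calH$, and let $z_n$ and $z$ be as in Subsection~\ref{sub:limit}. We
must show that $z(t)\to z_0$ in $\calH$ as $t\to0$. By \eqref{E} and the
equations, $\partial_t\vu_n$ and $\partial_t\fhi_n$ are bounded in
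$L^\infty(0,\infty;H^{-4}(\Omega))$. Hence, as $t\to0$,
\begin{equation}\label{weak0}
 \vu(t)\rightharpoonup\vu_0\ \text{in }H,\qquad
 \fhi(t)\rightharpoonup\fhi_0\ \text{in }V,\qquad
 \io F(\fhi(t))\to\io F(\fhi_0).
\end{equation}

For the temperature we use \eqref{renorm} with $h=h_0$, applied to $z_n$. Let
$\eta:=1/(2\max\{1,q\})$. Omitting the index $n$, we claim that
\begin{equation}\label{flux}
 \io\big(|\vu|h_0+h_0'\kappa|\nabla\vt|+\vt h_0'|\nabla\mu|\big)\le C(1+\Sigma)^{1-\eta}.
\end{equation}
The first term is bounded and the third is at most $C\Sigma^{1/2}$. The second is
at most $C\Sigma^{1/2}(\io(1+\vt)^q)^{1/2}$. The last integral is bounded if
$q\le1$. If $q>1$ it is at most $C(1+\Sigma)^{1-1/q}$, by \eqref{GN} for
$(1+\vt)^{q/2}$ with $a=2/q$ and $b=2$. This proves \eqref{flux}.

Test \eqref{renorm} by $0\le\chi\in C^1(\Omega)$ and recall that its right-hand
side is nonnegative. Using \eqref{flux} and \eqref{Sigma}, and letting
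$n\to\infty$, we get
\begin{equation}\label{lsc}
 \io\chi\,h_0(\vt(t))\ge\io\chi\,h_0(\vt_0)-C\|\nabla\chi\|_\infty t^\eta,
 \qquad 0<t\le1.
\end{equation}
Put $\varrho:=e^{h_0(\vt)/2}=(1+\vt/\kappa_0)^{1/2}$, and define $\varrho_0$ from
$\vt_0$ in the same way. Along a subsequence of any sequence $t_j\to0$, the
functions $h_0(\vt(t_j))$ and $\varrho(t_j)$ have weak limits $\bar h$ and
$\bar\varrho$ in $H$. By \eqref{lsc}, $\bar h\ge h_0(\vt_0)$. By convexity,
$\bar\varrho\ge e^{\bar h/2}\ge\varrho_0$.

On the other hand, conservation of energy and \eqref{weak0} give
\[
 \|\vu(t_j)\|^2+\|\nabla\fhi(t_j)\|^2+2\kappa_0\|\varrho(t_j)\|^2\to
 \|\vu_0\|^2+\|\nabla\fhi_0\|^2+2\kappa_0\|\varrho_0\|^2.
\]
Weak lower semicontinuity forces $\bar\varrho=\varrho_0$, and then all three
convergences are strong in $H$. Hence $z(t)\to z_0$ in $\calH$, and $z$ is an
energy solution.

Now let $z$ be any energy solution. By uniqueness, $z(t)=S(t-s)z(s)$ for
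$t\ge s>0$. Letting $s\to0$ in Theorem~\ref{teo:main} gives the conservation laws
and \eqref{smoothing}. Finally, for $t>0$ the function $\vt\ge0$ satisfies
\[
 \vt_t-\dive(\kappa(\vt)\nabla\vt)+\vu\cdot\nabla\vt+(\Delta\mu)\vt\ge0,
\]
with locally bounded coefficients. If $\vt(t_1)$ vanishes at some point, the
strong maximum principle gives $\vt\equiv0$ on $(0,t_1]$, and so $\vt_0\equiv0$.
This proves Theorem~\ref{teo:energy}.\qed

\subsection{The global attractor}

Since $F\ge-c_0$, the set $\calV_q(\bm,m,M)$ is bounded in $\calH$. Let $\calB$ be
the closure in $\calW$ of $S(1)\calV_q(\bm,m,M)$. By Section~\ref{sec:exist},
$\calB$ is compact in $\calW$, and it is contained in $\calV_q(\bm,m,M)$. The
maps $S(t)$ are continuous on $\calB$ and send it into itself.

The compact sets $S(t)\calB$ therefore decrease with $t$. Their intersection
$\calA$ is nonempty, compact and invariant, and it attracts $\calB$ in $\calW$
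\cite[Ch.~I, Theorem~1.1]{Te}. Every energy solution with invariants
$(\bm,m,M)$ satisfies $z(1)\in\calV_q(\bm,m,M)$. Hence $z(t)\in S(t-2)\calB$ for
$t\ge2$, which gives the uniform attraction in Theorem~\ref{teo:att}.\qed

\begin{thebibliography}{99}

\bibitem{BG} H.~Brezis and T.~Gallouet,
\emph{Nonlinear Schr\"odinger evolution equations},
Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{EGS} M.~Eleuteri, S.~Gatti and G.~Schimperna,
\emph{Regularity and long-time behavior for a thermodynamically consistent model
for complex fluids in two space dimensions},
Indiana Univ. Math. J. \textbf{68} (2019), 1465--1518; arXiv:1708.00923.

\bibitem{ERS} M.~Eleuteri, E.~Rocca and G.~Schimperna,
\emph{On a non-isothermal diffuse interface model for two-phase flows of
incompressible fluids},
Discrete Contin. Dyn. Syst. \textbf{35} (2015), 2497--2522.

\bibitem{ERS2} M.~Eleuteri, E.~Rocca and G.~Schimperna,
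\emph{Existence of solutions to a two-dimensional model for nonisothermal
two-phase flows of incompressible fluids},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1431--1454.

\bibitem{Fe} E.~Feireisl,
\emph{Dynamics of Viscous Compressible Fluids}, Oxford University Press, 2004.

\bibitem{GGKT} M.-H.~Giga, Y.~Giga, N.~Kajiwara and K.~Tsuda,
\emph{Remarks on temperature-dependent Cahn--Hilliard equations},
arXiv:2610.13140 (2026).

\bibitem{IZ} E.~Ipocoana and A.~Zafferi,
\emph{Further regularity and uniqueness results for a non-isothermal
Cahn--Hilliard equation},
Commun. Pure Appl. Anal. \textbf{20} (2021), 763--782.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
American Mathematical Society, 1968.

\bibitem{La} R.~Lasarzik,
\emph{Analysis of a thermodynamically consistent Navier--Stokes--Cahn--Hilliard
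model}, Nonlinear Anal. \textbf{213} (2021), 112526; arXiv:2007.06607.

\bibitem{Ni} L.~Nirenberg,
\emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa \textbf{13} (1959), 115--162.

\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner and P.~Souplet,
\emph{Singularity and decay estimates in superlinear problems via Liouville-type
theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem{PS} J.~Pr\"uss and G.~Simonett,
\emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations},
Birkh\"auser, 2016.

\bibitem{Ta} M.~E.~Taylor,
\emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed.,
Springer, 2011.

\bibitem{Te} R.~Temam,
\emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed.,
Springer, 1997.

\bibitem{Tr} N.~S.~Trudinger,
\emph{On imbeddings into Orlicz spaces and some applications},
J. Math. Mech. \textbf{17} (1967), 473--483.

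\end{thebibliography}

\end{document}
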